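\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\qb}{\bar{\mathfrak q}}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\dq}{\bar\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
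\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Co}{Coind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title[Dolbeault cohomology of line bundles on nilmanifolds]{Dolbeault cohomology of complex nilmanifolds with values in an arbitrary line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E25; Secondary 32L10, 17B56, 22E27}

\begin{document}

\begin{abstract}
The Dolbeault cohomology of a complex nilmanifold is now known to be computed by left-invariant forms, but this fails after twisting by a line bundle. We prove a formula valid for every holomorphic line bundle: up to a multiplicity and a shift in degree, the cohomology is Lie algebra cohomology with values in an explicit module of polynomials. We deduce that the index theorem for line bundles on complex tori extends to all complex nilmanifolds.

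The method also shows that invariant forms compute the cohomology of every left-invariant elliptic structure and of every left-invariant generalised complex structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, and let $\Gamma\subset G$ be a lattice. Nomizu \cite{Nom} showed that the de Rham cohomology of the nilmanifold $M=\Gamma\backslash G$ is the cohomology of $\g$. If $M$ carries a complex structure $J$ coming from a left-invariant one on $G$, we call it a complex nilmanifold, and there is an analogous map
\[
\iota\colon H^q\bigl(\g^{0,1},\textstyle\bigwedge^p\g^{*1,0}\bigr)\longrightarrow H^q(M,\Omega^p_M).
\]

For a long time it was a conjecture that $\iota$ is always an isomorphism. The first results \cite{Sak,CFGU,CF} rested on holomorphic fibrations. Fino, Rollenske and Ruppenthal \cite{FRR} treated certain foliations in toroidal groups and thereby settled real dimension six; see also \cite{RTW}. Recently Hasegawa, Sillari and Tomassini \cite{HST} proved the conjecture in general, using polynomial coordinates on the universal cover and H\"ormander's estimates.

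These results do not extend to coefficients in a line bundle $L$. Ornea and Verbitsky \cite{OV} showed that the twisted statement is false already for flat bundles: the invariant complex of a non-trivial local system of rank one has no cohomology, while the bundle may have some. If $L$ is topologically non-trivial, there is no invariant subcomplex to begin with.

In this paper we determine the cohomology for every $L$, with no assumption on $\g$, $J$ or $\Gamma$. We show that $L$ has an essentially unique Hermitian metric with left-invariant curvature $\omega$. If $\omega$ has $s$ negative eigenvalues, our main result (Theorem \ref{thm: main}) gives
\[
H^q(M,\Omega^p_M\otimes L)\cong \C^{m(L)}\otimes H^{q-s}\bigl(\g^{0,1},F_\omega\otimes\textstyle\bigwedge^p\g^{*1,0}\bigr).
\]
Here $F_\omega$ is a module of polynomials built from $(\g,J,\omega)$ alone. The lattice enters only through the integer $m(L)$, a multiplicity for which there is a classical counting formula. For $L=\cO_M$ we have $s=0$, $m(L)=1$ and $F_\omega=\C$, which is the theorem of \cite{HST}. Our proof does not use that theorem.

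As a consequence, either all these groups vanish, or for each $p$ they are non-zero exactly for $s\le q\le s+k$, where $k$ is the complex dimension of the kernel of $\omega$ (Corollary \ref{cor: index}). For tori this is the index theorem of Mumford and Kempf, see \cite[\S16]{Mum} and \cite[Ch.~3]{BL}. We also extend the theorem of \cite{HST} from complex to elliptic structures (Theorem \ref{thm: elliptic}). This covers all left-invariant generalised complex structures, a case treated under a fibration hypothesis in \cite{ACK}.

The proof decomposes the sections of $L$ under a central extension of $G$ and computes the contribution of each irreducible representation by Kirillov's induction. The idea of such a Borel--Weil theory for nilpotent groups is due to Moscovici and Verona \cite{MV}. Penney \cite{Pen} and Rosenberg \cite{Ros} carried it out for square-integrable representations and complex polarisations, which covers non-degenerate $\omega$. The new difficulty is that $\g^{0,1}$ and the kernel of $\omega$ need not span a subalgebra, so that there is no polarisation to work with. Simple modules containing an eigenvector for a subalgebra, such as $F_\omega$, were studied algebraically by Benoist \cite{Ben}.

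\section{Preliminaries}

\subsection{Dolbeault cohomology with coefficients}
Let $M=\Gamma\backslash G$ be a complex nilmanifold of complex dimension $n$. We view elements of $\g_\C=\g^{1,0}\oplus\g^{0,1}$ as vector fields on $M$. A module over a Lie algebra is called \emph{nilpotent} if it is finite-dimensional and has a flag of submodules with trivial quotients.

A finite-dimensional $\g^{0,1}$-module $V$ defines a holomorphic structure $\cV$ on the smooth bundle $M\times V$, see \cite{Rol}. For a holomorphic line bundle $L$, the operator $\dq_L$ makes $C^\infty(M,L)$ a $\g^{0,1}$-module, and the Dolbeault complex of $L\otimes\cV$ is a Chevalley--Eilenberg complex. Thus
\begin{equation}\label{eq: Dolbeault}
H^q(M,L\otimes\cV)=H^q\bigl(\g^{0,1},C^\infty(M,L)\otimes V\bigr).
\end{equation}
The nilpotent module $\bigwedge^p\g^{*1,0}$ gives $\Omega^p_M$. In particular the canonical bundle is trivial.

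\subsection{Acyclic modules}
All Lie algebra cohomology is algebraic; no topology is put on it. We call a module \emph{acyclic} if its cohomology vanishes in every degree, including degree zero.

\begin{lem}\label{lem: acyclic}
Let $W$ be a module over a complex nilpotent Lie algebra $\q$.
\begin{enumerate}
\item If $W$ is acyclic and $V$ is nilpotent, then $W\otimes V$ is acyclic.
\item If some $a\in\q$ acts bijectively on $W$, then $W$ is acyclic.
\item Let $\fl\to\q$ be a surjection of nilpotent Lie algebras. Then $H^*(\fl,W)$ is zero, respectively finite-dimensional, if and only if $H^*(\q,W)$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from a flag in $V$. For the second, the action of $a$ on $\bigwedge^*\q^*\otimes W$ is the sum of a bijection and a nilpotent operator commuting with it, so it is bijective. By Cartan's formula it is also homotopic to zero. For the third we may assume that the kernel is central of dimension one. Then the claim follows by induction on $j$ from the exact sequence
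\[
H^{j-2}(\q,W)\to H^j(\q,W)\to H^j(\fl,W)\to H^{j-1}(\q,W).\qedhere
\]
\end{proof}

We also use the following standard fact about the Weyl algebra, a form of Kashiwara's lemma.

\begin{lem}\label{lem: Weyl}
Let $P,Q$ be operators on a complex vector space $W$ such that $[P,Q]$ is a non-zero scalar and $P$ is locally nilpotent. Then $Q$ is injective and $W=\bigoplus_{j\ge0}Q^j\ker P$.
\end{lem}

\section{Complements on representations of nilpotent Lie groups}\label{sect: reps}

\subsection{Admissible subalgebras and Fock modules}
In this section $N$ is a simply connected nilpotent Lie group with Lie algebra $\n$, and $\ell\in\n^*$ is a real linear form. We write $\pi_\ell$ for the irreducible unitary representation attached to $\ell$ by Kirillov; our reference for this theory is \cite{CG}. On $\n_\C$ consider the skew form $B(a,b)=\ell([a,b])$. We denote its radical by $\fr$ and orthogonals by $\perp$.

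\begin{defin}
A complex subalgebra $\q\subset\n_\C$ is \emph{elliptic} if $\q+\qb=\n_\C$. It is \emph{admissible} if
\begin{equation}\label{eq: admissible}
\q^\perp=\q+\fr\qquad\text{and}\qquad \fr=(\q\cap\fr)+(\qb\cap\fr).
\end{equation}
\end{defin}

Our applications concern elliptic subalgebras. Admissibility is the weaker property that survives the induction.

\begin{lem}\label{lem: admissible}
\begin{enumerate}
\item An elliptic subalgebra with $B(\q,\q)=0$ is admissible.
\item If $\q$ is admissible and $v\in\n$ is orthogonal to $\q\cap\n$, then $v+iv'\in\q$ for some $v'\in\n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write an element of $\q^\perp$ as $a+\bar b$ with $a,b\in\q$. Then $\bar b$ is orthogonal to both $\q$ and $\qb$, so $\bar b\in\fr$. This gives both conditions.

(ii) By \eqref{eq: admissible} we have
\[
(\q+\qb)^\perp=(\q+\fr)\cap(\qb+\fr)=(\q\cap\qb)+\fr .
\]
Since $\q+\qb$ contains $\fr$, it follows that $\q+\qb=(\q\cap\qb)^\perp$, which contains $v$. As $v$ is real, $v=a+\bar a$ with $a\in\q$, and $2a$ has the required form.
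\end{proof}

Fix an admissible $\q$. Let $\nu$ be the number of positive eigenvalues of the Hermitian form $h(a,b)=-iB(a,\bar b)$ on $\q$, and set
\[
d=\tfrac12\rk B-\nu .
\]
For $a\in\n_\C$ put $\check a=a-i\ell(a)\in U(\n_\C)$. The map $a\mapsto\check a$ is a Lie algebra homomorphism on $\q$ and on $\qb$. \emph{We always regard an $\n_\C$-module as a module over $\q$ or $\qb$ through this map.} Unless $\qb$ is mentioned, acyclic means acyclic for $\q$.

\begin{defin}
A \emph{Fock module} is a simple $\n_\C$-module $F$ such that $\dim H^0(\q,F)=1$ and $H^*(\qb,F)\neq0$.
\end{defin}

Since $\ad a$ is nilpotent, a generalised eigenspace of any $a\in\n_\C$ is a submodule. Hence $\check a$ is locally nilpotent on a Fock module for every $a\in\q$.

For elliptic $\q$, the usual construction of a simple highest weight module yields a Fock module. Consider
\[
D=\Hom_{U(\qb)}\bigl(U(\n_\C),\C_{i\ell}\bigr),\qquad (a\phi)(P)=\phi(Pa).
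\]
We have $U(\n_\C)=U(\qb)\otimes_{U(\q\cap\qb)}U(\q)$, so there is a unique $\one\in D$ that is killed by all $\check a$, $a\in\q$, and satisfies $\one(1)=1$. It spans $H^0(\q,D)$.

\begin{lem}\label{lem: Fock}
If $\q$ is elliptic, then $F=U(\n_\C)\one\subset D$ is a Fock module and a union of nilpotent $\q$-modules.
\end{lem}

\begin{proof}
The last claim follows from $\check aP\one=[a,P]\one$ for $a\in\q$ and $P\in U(\n_\C)$. Thus every non-zero submodule of $F$ contains a $\q$-invariant vector, hence $\one$, and $F$ is simple. Evaluation at $1$ is a non-zero linear form on $F$ which vanishes on $\check aF$ for all $a\in\qb$. So $H_0(\qb,F)\ne0$. As $\qb$ is unimodular, this is the cohomology in top degree.
\end{proof}

Let $\cC$ be the category of $\n_\C$-modules on which the centre of $\n$ acts through $i\ell$. Consider symbols $W[j]$ with $W\in\cC$ and $j\in\mathbb Z$, and write $W=W[0]$. Let $\sim$ be the smallest equivalence relation on these symbols such that, for every exact sequence $0\to W_1\to W_2\to W_3\to0$ in $\cC$ and every $j$,
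\begin{align*}
W_1[j]&\sim W_2[j]&&\text{if $W_3$ is acyclic,}\\
W_2[j]&\sim W_3[j]&&\text{if $W_1$ is acyclic,}\\
W_1[j]&\sim W_3[j-1]&&\text{if $W_2$ is acyclic.}
\end{align*}
By Lemma \ref{lem: acyclic}(i), a relation $W\sim W'[-j]$ gives isomorphisms
\[
H^*(\q,W\otimes V)\cong H^{*-j}(\q,W'\otimes V)
\]
that are natural in the nilpotent module $V$. Exact functors which preserve acyclicity also preserve $\sim$.

\begin{thm}\label{thm: reps}
Let $\q$ be admissible, and let $E$ be the space of smooth vectors of an irreducible unitary representation $\pi$ of $N$.
\begin{enumerate}
\item If $\pi\not\cong\pi_\ell$, then $E$ is acyclic.
\item If $\pi\cong\pi_\ell$ and $H^*(\q,E)$ is finite-dimensional, then $E\sim F[-d]$ for every Fock module $F$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm: reps}}
We argue by induction on $\dim\n$. The Fr\'echet topology of $E$ is given by the norms $\|Pv\|$ with $P\in U(\n_\C)$. For $b\in\n$, the operator $\check b$ generates the group
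\[
T^b_\tau=e^{-i\tau\ell(b)}\pi(\exp\tau b).
\]
We have $\|PT^b_\tau v\|=\|(\Ad_{\exp(-\tau b)}P)v\|$, and $\Ad_{\exp(-\tau b)}$ is polynomial in $\tau$. So for every continuous seminorm $\sigma$ on $E$ there are a continuous seminorm $\sigma'$ and an integer $e$ with
\begin{equation}\label{eq: growth}
\sigma(T^b_\tau v)\le(1+|\tau|)^e\sigma'(v).
\end{equation}

\subsubsection{The action of the centre}\label{sect: centre}
Let $z\in\n$ be central. By Lemma \ref{lem: admissible}(ii) there is an element $u=z+iz'\in\q$ with $z'\in\n$.

On $E$ we have $\check z=i\kappa$ for a real number $\kappa$, so $\check u=i(\kappa+\check z')$. If $\kappa>0$, then by \eqref{eq: growth} the integral $\int_0^\infty e^{-\kappa\tau}T^{z'}_{-\tau}v\,d\tau$ converges in $E$ and defines an inverse of $\kappa+\check z'$. If $\kappa<0$, we apply this to $-u$. So for $\kappa\neq0$ the module $E$ is acyclic by Lemma \ref{lem: acyclic}(ii), and $\pi\not\cong\pi_\ell$. We may therefore assume $E\in\cC$.

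On a Fock module $F$ the element $\check z$ preserves the line $H^0(\q,F)$, so it acts on all of $F$ by a scalar $\kappa$. Then $\bar u\in\qb$ acts as $2\kappa-\check u$. This is bijective if $\kappa\ne0$, which contradicts $H^*(\qb,F)\ne0$. Hence $F\in\cC$.

If $\n$ is abelian, then $E=F=\C_{i\ell}$ and $d=0$, and we are done. Suppose next that the centre meets $\ker\ell$ in a subspace $\mathfrak a\neq0$. Then $\ell$, $\pi$ and $F$ descend to $\n/\mathfrak a$, and the image of $\q$ is admissible with the same $d$. By Lemma \ref{lem: acyclic}(iii) the hypotheses pass to the quotient, and pull-back preserves acyclicity. So the claim follows by induction.

\subsubsection{Kirillov's subalgebra}
It remains to treat the case where $\n$ is not abelian and has centre $\R z$, with $\ell(z)=1$. Choose a non-central $y\in\n$ with $[\n,y]=\R z$ and $\ell(y)=0$, and write $[a,y]=\alpha(a)z$. The centraliser $\n_0=\ker\alpha$ of $y$ is an ideal of codimension one, and $\n_{0,\C}=y^\perp$. Put
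\[
\n'=\n_0/\R y,\qquad \q_0=\q\cap\n_{0,\C}.
\]
Let $\q'$ be the image of $\q_0$ in $\n'_\C$. Primes will denote the objects attached to $\n'$, to $\q'$ and to the form $\ell'$ induced by $\ell$.

The radical $\fr'$ is the image of $\fr$, and $\rk B'=\rk B-2$. From $\q_0+\fr=(\q+\fr)\cap y^\perp$ we get
\[
\q_0^\perp\cap y^\perp=\q_0+\fr+\C y .
\]
Moreover $\q\cap\fr\subset\q_0$. Hence $\q'$ is admissible.

\begin{lem}\label{lem: cases}
At least one of the following holds.
\begin{enumerate}
\item[(A)] $\q$ contains an element $u=x-i\gamma y$ with $x\in\n$, $\alpha(x)=1$ and $\gamma\in\R$.
\item[(B)] $\q$ contains an element $u=y+ib$ with $b\in\n_0$, and $\q\neq\q_0$.
\item[(C)] $\q$ contains an element $u=y+ib$ with $b\in\n_0$, and $\q=\q_0$.
\end{enumerate}
Set $\epsilon=1$ in case {\rm(A)} with $\gamma\le0$, and $\epsilon=0$ otherwise. Then $d=d'+\epsilon$ in cases {\rm(A)} and {\rm(B)}, and $d=d'+1$ in case {\rm(C)}.
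\end{lem}

\begin{proof}
If $\q\cap\n\not\subset\n_0$, then (A) holds with $\gamma=0$. Otherwise Lemma \ref{lem: admissible}(ii) gives $y+ib\in\q$ with $b\in\n$. If $\alpha(b)\ne0$, multiplying by $-i/\alpha(b)$ gives (A). If $\alpha(b)=0$, we have (B) or (C).

Now $d-d'=1-(\nu-\nu')$, and $\nu'$ is the number of positive eigenvalues of $h$ on $\q_0$. In case (A) we have $h(a,u)=2\gamma\alpha(a)$ for $a\in\q$. So $\q=\q_0\oplus\C u$ is an $h$-orthogonal sum with $h(u,u)=2\gamma$, and $\nu-\nu'=1-\epsilon$. In case (B) we have $h(a,u)=-2i\alpha(a)$. So $u$ is a null vector whose $h$-orthogonal is the hyperplane $\q_0$, and $\nu-\nu'=1$. In case (C) clearly $\nu=\nu'$.
\end{proof}

We fix one of the three cases together with its element $u$. For an $\n'_\C$-module $W$ on which $z$ acts by $i$, define two modules in $\cC$:
\[
\Ind W=U(\n_\C)\otimes_{U(\n_{0,\C})}W,\qquad \Co W=\Hom_{U(\n_{0,\C})}\bigl(U(\n_\C),W\bigr).
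\]
Both functors are exact. Any $w\in\n_\C$ with $\alpha(w)=1$ identifies $\Co W$ with $W[[t]]$, by $\phi\mapsto\sum_j\phi(\check w^j)t^j/j!$. In this model
\begin{equation}\label{eq: model}
\check w\ \text{acts as}\ \partial_t,\qquad a\in\n_{0,\C}\ \text{acts as}\ e^{t\ad w}a,\qquad y\ \text{acts as}\ it .
\end{equation}

\begin{lem}\label{lem: functors}
\begin{enumerate}
\item If $W$ is acyclic for $\q'$, then $\Ind W$ and $\Co W$ are acyclic for $\q$. The same holds for the conjugate subalgebras.
\item If $\q\ne\q_0$, then $H^*(\q,\Co W)\cong H^*(\q_0,W)$.
\item If $y$ is locally nilpotent on $Y\in\cC$, then $Y\cong\Ind(\ker y)$.
\item If $y$ is injective on $Y\in\cC$, then there is an exact sequence in $\cC$
\[
0\to Y\to Y[y^{-1}]\to\Ind(Y/yY)\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\q\neq\q_0$, the two modules restrict to the $\q$-modules induced and coinduced from $\q_0$. Shapiro's lemma gives (ii). Combined with Poincar\'e duality, it also gives $H^*(\q,\Ind W)\cong H^{*-1}(\q_0,W)$. If $\q=\q_0$, then as $\q$-modules $\Ind W$ is an increasing union, and $\Co W$ a surjective inverse limit, of finite iterated extensions of copies of $W$. In both situations (i) follows, using Lemma \ref{lem: acyclic}(iii).

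Item (iii) is Lemma \ref{lem: Weyl}. In (iv) the action on the localisation is
\[
a(y^{-j}v)=y^{-j}av-ij\alpha(a)y^{-j-1}v .
\]
On $Y[y^{-1}]/Y$ the element $y$ is locally nilpotent with kernel $y^{-1}Y/Y\cong Y/yY$, so (iii) applies.
\end{proof}

\subsubsection{The unitary representation}
We use the following facts from Kirillov theory \cite[Sect.~2.2, 2.3, 4.1]{CG}. The representation $\pi$ is induced from an irreducible representation $\pi'$ of $\exp\n_0$ on which $y$ acts trivially. We have $\pi\cong\pi_\ell$ if $\pi'\cong\pi_{\ell'}$, and for $\pi=\pi_\ell$ we may and do take $\pi'=\pi_{\ell'}$. Let $E'$ be the space of smooth vectors of $\pi'$, and let $x\in\n$ satisfy $\alpha(x)=1$. Then $E$ is the Schwartz space $\mathcal S(\R,E')$, and the group $\exp\n_0$ acts pointwise in the variable $t\in\R$. After multiplication by $e^{-i\ell(x)t}$, the Lie algebra acts by \eqref{eq: model} with $w=x$. In case (A) we take the element $x$ of Lemma \ref{lem: cases}.

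Let $E_+$ and $E_-$ be the submodules of functions supported in $[0,\infty)$ and $(-\infty,0]$. Taylor expansion at $t=0$ and Borel's lemma give an exact sequence
\begin{equation}\label{eq: Taylor}
0\to E_+\oplus E_-\to E\to\Co E'\to0 .
\end{equation}

\begin{lem}\label{lem: analytic}
In all three cases $E\sim(\Co E')[-\epsilon]$. If $\epsilon=0$, the Taylor map induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
In cases (B) and (C) we have $\check u=i(t+\check b)$. An element $f\in E_+$ vanishes to infinite order at $0$. Hence every continuous seminorm of $e^{-\tau t}f$ decays faster than any power of $\tau$ as $\tau\to+\infty$. The group $T^b_\tau$ commutes with multiplication by functions of $t$. So by \eqref{eq: growth}
\[
f\longmapsto\int_0^\infty T^b_{-\tau}\bigl(e^{-\tau t}f\bigr)\,d\tau
\]
is a well-defined operator on $E_+$, and it inverts $t+\check b$. Likewise $-\int_0^\infty T^b_\tau(e^{\tau t}f)\,d\tau$ gives an inverse on $E_-$. Thus $E_\pm$ are acyclic, and \eqref{eq: Taylor} proves the claim.

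In case (A) we have $\check u=\partial_t+\gamma t$. If $\gamma>0$, this operator is bijective on $E_\pm$, with inverse
\[
f\longmapsto\int_0^te^{\gamma(\tau^2-t^2)/2}f(\tau)\,d\tau .
\]
Rapid decay of the integral is seen by splitting it at $t/2$, and that of its derivatives follows from the differential equation. We conclude as before.

If $\gamma\le0$, consider instead $E/E_-$, the space of $E'$-valued Schwartz functions on $[0,\infty)$. On it $\check u$ is injective, because $e^{-\gamma t^2/2}$ does not decay. It is also surjective, with inverse
\[
f\longmapsto-\int_t^\infty e^{\gamma(\tau^2-t^2)/2}f(\tau)\,d\tau .
\]
The same applies to $E/E_+$. So the middle term of the exact sequence
\[
0\to E\to E/E_-\oplus E/E_+\to\Co E'\to0
\]
is acyclic.
\end{proof}

This proves part (i) of the theorem. Indeed, if $\pi\not\cong\pi_\ell$, then $E'$ is acyclic by induction, and hence so are $\Co E'$ and $E$.

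\begin{lem}\label{lem: finite}
Assume that $H^*(\q,E)$ is finite-dimensional. Then so is $H^*(\q',E')$, and in case {\rm(C)} we have $E\sim(\Ind E')[-1]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: acyclic}(iii) it suffices to show finiteness for $\q_0$. In cases (A) and (B) this follows from Lemmas \ref{lem: analytic} and \ref{lem: functors}(ii). In case (C) it follows from the exact sequence of $\q$-modules $0\to E\xrightarrow{y}E\to E'\to0$.

In case (C) the element $y$ commutes with $\q$, so it acts on the finite-dimensional space $H^*(\q,E)\cong H^*(\q,E'[[t]])$. For $\kappa\in\C\setminus\{0\}$ the operator $y-\kappa=it-\kappa$ is invertible on $E'[[t]]$. Hence $y$ is nilpotent on cohomology. The direct limit $E[y^{-1}]$ is therefore acyclic, and Lemma \ref{lem: functors}(iv) applies.
\end{proof}

\subsubsection{The Fock module}

\begin{lem}\label{lem: algebraic}
For every Fock module $F$ there is a Fock module $F'$ for $(\n',\ell',\q')$ such that $F\sim\Co F'$ in cases {\rm(A)} and {\rm(B)}, and $F\cong\Ind F'$ in case {\rm(C)}.
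\end{lem}

\begin{proof}
In case (C) the element $y$ acts on the line $H^0(\q,F)$ by a scalar $\kappa$, so $y-\kappa$ is locally nilpotent on $F$. It commutes with the locally nilpotent operator $\check u$. Thus $\bar u$ acts as $2y-\check u$, which is $2\kappa$ plus a locally nilpotent operator. Since $H^*(\qb,F)\neq0$, we get $\kappa=0$. By Lemma \ref{lem: functors}(iii) we have $F\cong\Ind F'$ with $F'=\ker y$. The module $F'$ is simple because $F$ is, and it has the same invariants as $F$. By Lemma \ref{lem: functors}(i) it is not acyclic for $\qb'$.

In cases (A) and (B) choose $w\in\q$ with $\alpha(w)=1$, taking $w=u$ in case (A). Put $F'=F/yF$. By Lemma \ref{lem: Weyl}, $y$ is injective on $F$ and $F=\bigoplus_jy^j\ker\check w$. Hence the natural map $F\to\Co F'=F'[[t]]$ identifies $F$ with $F'[t]$. The operator $\check w=\partial_t$ is bijective on $F'[[t]]/F'[t]$, so $F\sim\Co F'$. By Lemma \ref{lem: functors}(ii) we get $\dim H^0(\q',F')=1$. A submodule $W\subset F'$ gives a submodule $W[t]\subset F$, so $F'$ is simple.

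Suppose that $F'$ is acyclic for $\qb'$, or equivalently for $\qb_0$. We show that $F$ is then acyclic for $\qb$, which is a contradiction.

In case (A) the derivations $\ad w$ and $\ad\bar w$ agree on $\n_{0,\C}$, so $\ad w$ maps $\qb_0$ into $\qb_0\cap\ker\ell$. Thus $e^{t\ad w}$ is an automorphism of the $\C[t]$-Lie algebra $\qb_0[t]$ which preserves $\ell$. By \eqref{eq: model} it identifies the Chevalley--Eilenberg complex of $\qb_0$ with values in $F$ with the one with values in $F'$, tensored with $\C[t]$. So $F$ is acyclic for the ideal $\qb_0$, and hence for $\qb$ by Hochschild--Serre.

In case (B) the operator $\check u$ commutes with $y$ and is locally nilpotent on $F[y^{-1}]$. So $\bar u$, which acts as $2y-\check u$, is bijective on $F[y^{-1}]$, and this module is acyclic for $\qb$. By Lemma \ref{lem: functors}(i) the same is true of $\Ind F'$, and then by Lemma \ref{lem: functors}(iv) of $F$.
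\end{proof}

We can now prove part (ii). By Lemmas \ref{lem: finite} and \ref{lem: algebraic} the induction hypothesis applies and gives $E'\sim F'[-d']$. The functors $\Ind$ and $\Co$ preserve $\sim$ by Lemma \ref{lem: functors}(i). In cases (A) and (B) we obtain
\[
E\sim(\Co E')[-\epsilon]\sim(\Co F')[-d'-\epsilon]\sim F[-d],
\]
and in case (C)
\[
E\sim(\Ind E')[-1]\sim(\Ind F')[-d'-1]\sim F[-d].
\]
This completes the proof of Theorem \ref{thm: reps}. \qed

\section{Line bundles on complex nilmanifolds}\label{sect: main}

\subsection{Setting and main theorem}
Let $M=\Gamma\backslash G$ be a complex nilmanifold of complex dimension $n$, and let $L$ be a holomorphic line bundle on $M$. The following analogue of the Appell--Humbert metric will be constructed in Section \ref{sect: proof}.

\begin{prop}\label{prop: metric}
Up to a constant factor there is a unique Hermitian metric on $L$ whose Chern connection $\nabla$ has left-invariant curvature form $\omega=i\nabla^2$.
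\end{prop}

Let $r$ and $s$ be the numbers of positive and negative eigenvalues of the Hermitian form given by $\omega(v,Jv)$. The kernel $\fk\subset\g$ of $\omega$ is a $J$-invariant subalgebra of complex dimension $k=n-r-s$. It defines a foliation of $M$ by complex leaves, which need not be compact.

Consider the nilpotent Lie algebra $\n=\g\oplus\R c$, where $c$ is central and
\begin{equation}\label{eq: extension}
[a,b]_\n=[a,b]_\g-\omega(a,b)\,c\qquad(a,b\in\g).
\end{equation}
Define $\ell\in\n^*$ by $\ell(c)=1$ and $\ell|_\g=0$. The subalgebra $\q=\g^{0,1}\oplus\C c$ is elliptic, and it is isotropic for $B=-\omega$. We attach two objects to these data.
\begin{enumerate}
\item The module $F_\omega$ is the Fock module of Lemma \ref{lem: Fock} for $(\n,\ell,\q)$. It depends only on $(\g,J,\omega)$. As a $\g^{0,1}$-module it is a submodule of the polynomial functions on the complex group $\exp\g^{0,1}$, and $F_0=\C$.
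\item The integer $m(L)$ is the multiplicity of $\pi_\ell$ in $L^2(M,L)$. Here $a\in\g$ acts by $\nabla_a$ and $c$ acts by $i$. If $\omega=0$, then $m(L)$ is the dimension of the space of parallel sections.
\end{enumerate}

\begin{thm}\label{thm: main}
Let $L$ be any holomorphic line bundle on a complex nilmanifold $M$, and let $V$ be a nilpotent $\g^{0,1}$-module. Then $m(L)$ is finite, and for all $q$ there are isomorphisms, natural in $V$,
\[
H^q(M,L\otimes\cV)\cong\C^{m(L)}\otimes H^{q-s}(\g^{0,1},F_\omega\otimes V).
\]
In particular this holds for $\cV=\Omega^p_M$.
\end{thm}

Every finite-dimensional $\g^{0,1}$-module is a direct sum of nilpotent modules twisted by characters, and a character defines a line bundle. So the theorem computes the cohomology of $L\otimes\cV$ for all finite-dimensional $V$. This includes the flat bundles coming from representations of $G$.

\begin{cor}\label{cor: index}
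In the situation of Theorem \ref{thm: main}, let $V\neq0$.
\begin{enumerate}
\item $H^q(M,L\otimes\cV)\ne0$ if and only if $m(L)>0$ and $s\le q\le s+k$.
\item $h^s(M,L)=h^{s+k}(M,L)=m(L)$.
\item If $\fk$ is an ideal of $\g$, then $H^q(M,L\otimes\cV)\cong\C^{m(L)}\otimes H^{q-s}(\fk^{0,1},V)$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem: multiplicity}
The multiplicity formula of Howe \cite{How} and Richardson \cite{Ric}, applied to the circle bundle of $L$, reads as follows. Call a subalgebra $\mathfrak p\subset\g$ Lagrangian if it is a maximal isotropic subspace for $\omega$. Call a leaf of the corresponding foliation integral if it is compact and $L$ has a non-zero parallel section along it. Then $m(L)>0$ if and only if some Lagrangian subalgebra has an integral leaf, and in this case $m(L)$ is the number of its integral leaves.

Moreover, if $m(L)>0$, then the coadjoint orbit of $\ell$ contains a rational form \cite{Moo}. Hence $\fk$ is conjugate to a $\Gamma$-rational subalgebra. Thus all the groups in Theorem \ref{thm: main} vanish unless the foliation defined by $\fk$ has a compact leaf.
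\end{rem}

\subsection{Proof of Theorem \ref{thm: main}}\label{sect: proof}
We first transfer Theorem \ref{thm: reps} to compact quotients, by the Hodge-theoretic argument familiar from Matsushima's formula.

\begin{lem}\label{lem: Hodge}
In the notation of Section \ref{sect: reps}, let $\q$ be elliptic and isotropic, and let $\Lambda\subset N$ be a lattice. Let $E$ be the space of smooth vectors of $\pi_\ell$, and let $m$ be the multiplicity of $\pi_\ell$ in $L^2(\Lambda\backslash N)$. Then $m$ is finite and
\[
C^\infty(\Lambda\backslash N)=E^{\oplus m}\oplus R
\]
with $R$ acyclic. If $m>0$, then $H^*(\q,E)$ is finite-dimensional.
\end{lem}

\begin{proof}
Since $\Lambda\backslash N$ is compact, $L^2(\Lambda\backslash N)$ is a Hilbert sum of irreducible representations $\mathcal H_j$ with finite multiplicities, and its smooth vectors are the smooth functions. This gives the decomposition, where $R$ consists of the smooth functions orthogonal to all $\mathcal H_j\cong\pi_\ell$.

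A non-zero real covector does not vanish on $\q$. So the Chevalley--Eilenberg complex of $\q$ with values in $C^\infty(\Lambda\backslash N)$ is an elliptic complex. Its cohomology is finite-dimensional and is represented by harmonic forms for a left-invariant metric. This proves the last claim.

The differential and its adjoint are matrices with entries in $U(\n_\C)$, so they commute with the orthogonal projections onto the $\mathcal H_j$ and onto $R$. Hence a class in $H^*(\q,R)$ has a harmonic representative $\eta$ with coefficients in $R$. Each component of $\eta$ in some $\mathcal H_j\not\cong\pi_\ell$ is harmonic, and it is exact by Theorem \ref{thm: reps}(i). So all components vanish and $\eta=0$.
\end{proof}

\subsubsection{The trivial bundle}
The case $\ell=0$ uses only the argument of Section \ref{sect: centre}, and it gives the following.

\begin{thm}\label{thm: elliptic}
Let $M=\Gamma\backslash G$ be any nilmanifold. Let $\fl\to\g_\C$ be a homomorphism from a complex nilpotent Lie algebra whose image is elliptic. Then for every nilpotent $\fl$-module $V$ the inclusion of the constants induces an isomorphism
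\[
H^*(\fl,V)\cong H^*\bigl(\fl,C^\infty(M)\otimes V\bigr).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem: Hodge} with $\ell=0$ we have $C^\infty(M)=\C\oplus R$, where the module $R$ of functions of mean zero is acyclic for the image of $\fl$. Now apply Lemma \ref{lem: acyclic}(iii) and (i).
\end{proof}

For $\fl=\g^{0,1}$ this reproves the main theorem of \cite{HST}.

\begin{cor}
The generalised Dolbeault cohomology of a left-invariant generalised complex structure on a nilmanifold is computed by left-invariant forms.
\end{cor}

\begin{proof}
The structure is given by a subalgebra $\fl$ of the nilpotent Lie algebra $(\g\ltimes\g^*)_\C$ which is complementary to $\bar\fl$. So its projection to $\g_\C$ has elliptic image. The canonical bundle is generated by a closed invariant form \cite{CaG}. Hence, up to renumbering, the generalised Dolbeault complex and its invariant subcomplex are the complexes of $\fl$ with values in $C^\infty(M)$ and in $\C$, see \cite{ACK}.
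\end{proof}

\subsubsection{The invariant metric}

\begin{proof}[Proof of Proposition \ref{prop: metric}]
By Nomizu's theorem the class $c_1(L)\in H^2(M,\R)$ has an invariant representative. So the smooth bundle $L$ has a Hermitian metric and a unitary connection $\nabla_0$ with invariant curvature. Write $\dq_L=\nabla_0^{0,1}+\beta$ with a $(0,1)$-form $\beta$. Since $\dq_L^2=0$, the form $\dq\beta$ is invariant.

Decompose $\beta=\beta_0+\beta_1$ according to $C^\infty(M)=\C\oplus R$. Then $\dq\beta_1=0$, so $\beta_1=\dq f$ by Theorem \ref{thm: elliptic}. Multiplication by $e^f$ transforms $\dq_L$ into $\nabla_0^{0,1}+\beta_0$. The Chern connection of this operator is $\nabla_0+\beta_0-\bar\beta_0$, and its curvature is invariant.

If two metrics as in the statement differ by a factor $e^f$, then $\partial\dq f$ is invariant. Its coefficients also lie in $R$, so it vanishes. By the maximum principle $f$ is constant.
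\end{proof}

\subsubsection{The general case}
Let $P\to M$ be the unit circle bundle of $L^{-1}$, and let $c$ generate the circle action. Sections of $L$ are the functions on $P$ on which $c$ acts by $i$, and the horizontal lift of $a\in\g$ acts on them by $\nabla_a$. These lifts and $c$ form a frame of $P$ with the brackets \eqref{eq: extension}. As $P$ is compact and connected, it is a nilmanifold $\Lambda\backslash N$ with Lie algebra $\n$.

By Lemma \ref{lem: Hodge} the multiplicity $m(L)$ is finite and
\[
C^\infty(M,L)=E^{\oplus m(L)}\oplus R_L,
\]
where $R_L$ is a direct summand of $R$ and hence acyclic for $\q$. For $a=v+iJv\in\g^{0,1}$ we have $h(a,a)=2\omega(v,Jv)$. So $\nu=r$ and $d=(r+s)-r=s$. If $m(L)>0$, then Theorem \ref{thm: reps}(ii) gives $E\sim F_\omega[-s]$.

On every module in $\cC$ we have $\check c=0$, and $\check a=a$ for $a\in\g^{0,1}$. By Lemma \ref{lem: acyclic}(iii), such a module is acyclic for $\q$ if and only if it is acyclic for $\g^{0,1}$. Therefore $H^*(\g^{0,1},R_L\otimes V)=0$. If $m(L)>0$, the exact sequences linking $E$ to $F_\omega[-s]$ give natural isomorphisms
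\[
H^q(\g^{0,1},E\otimes V)\cong H^{q-s}(\g^{0,1},F_\omega\otimes V).
\]
The theorem now follows from \eqref{eq: Dolbeault}. \qed

\subsection{Proof of Corollary \ref{cor: index}}
We may assume $m(L)>0$. The module $W=F_\omega\otimes V$ is a non-zero union of nilpotent modules, so it has non-zero invariants. For $V=\C$ they form a line. By Theorem \ref{thm: main} the cohomology of $L\otimes\cV$ vanishes for $q<s$ and is non-zero for $q=s$, and $h^s(M,L)=m(L)$.

The bundle $L^{-1}$ has curvature $-\omega$, which has $r$ negative eigenvalues. Complex conjugation shows $m(L^{-1})=m(L)$, because $\overline{\pi_\ell}\cong\pi_{-\ell}$. Since the canonical bundle is trivial, Serre duality gives vanishing for $q>n-r=s+k$, non-vanishing for $q=s+k$, and (ii).

For (i) it remains to exclude gaps. Let $\mathcal P$ be the module of polynomial functions on $\exp\g^{0,1}$, which is a union of nilpotent modules. By the polynomial Poincar\'e lemma it has no cohomology in positive degrees. Passing to extensions and unions, the same holds for $W\otimes\mathcal P$. So there is a surjection
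\[
H^j(\g^{0,1},W\otimes\mathcal P/\C)\to H^{j+1}(\g^{0,1},W)\qquad(j\ge0).
\]
If $H^j(\g^{0,1},W)=0$, then the left hand side vanishes, again by extensions and unions. Thus vanishing in one degree $j\geq0$ implies vanishing in all higher degrees. As $H^k(\g^{0,1},W)\neq0$, this proves (i).

For (iii), note that $\fk$ is now an ideal of $\n$ contained in $\ker\ell$. By uniqueness, the vector $\one$ is pulled back from $\n/\fk$, so $\fk$ acts trivially on $F_\omega$. With $\fl=\g^{0,1}/\fk^{0,1}$ we get a Hochschild--Serre spectral sequence
\[
E_2^{a,b}=H^a\bigl(\fl,F_\omega\otimes H^b(\fk^{0,1},V)\bigr)\Longrightarrow H^{a+b}(\g^{0,1},F_\omega\otimes V).
\]
Let $a$ be maximal with $H^a(\fl,F_\omega)\ne0$. For $V=\C$ the corner term $E_2^{a,k}=H^a(\fl,F_\omega)$ survives, so $a=0$ by (i). Hence, for every nilpotent $\fl$-module $Y$, the module $F_\omega\otimes Y$ has cohomology only in degree zero, of dimension $\dim Y$. For general $V$ the spectral sequence is therefore concentrated in the column $a=0$, and (iii) follows. \qed

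\section{Line bundles on complex nilmanifolds of real dimension six}

In the dimension studied in \cite{FRR}, non-trivial line bundles obey the same formula as on a torus.

\begin{thm}\label{thm: six}
Let $M$ be a complex nilmanifold of real dimension six, and let $L$ be a non-trivial holomorphic line bundle on $M$. Then for all $q$
\[
h^q(M,L)=m(L)\binom{k}{q-s}.
\]
\end{thm}

\begin{proof}
If $k=3$, then $L$ is flat. Being non-trivial, it has no non-zero parallel section, so $m(L)=0$ and both sides vanish. If $k\le1$, the claim is Corollary \ref{cor: index}(i) and (ii).

Let $k=2$. Then $\omega^3=0$, and the Chern classes of $M$ vanish because its tangent bundle is smoothly trivial. So $\chi(M,L)=0$ by Riemann--Roch. Together with Corollary \ref{cor: index} this gives $h^{s+1}(M,L)=2m(L)$.
\end{proof}

We end with the Lie algebra which motivated \cite{FRR}. For it the twisted cohomology, unlike the untwisted one, distinguishes the fibred from the foliated case.

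\begin{exam}
Let $\g=\mathfrak h_7$ be given by
\[
de^1=de^2=de^3=0,\qquad de^4=e^{12},\qquad de^5=e^{13},\qquad de^6=e^{23},
\]
with $(1,0)$-forms $\phi^j=e^{2j-1}+ie^{2j}$. By \cite{FRR}, the ideal $\ff=\langle e_3,\dots,e_6\rangle$ defines a torus bundle over an elliptic curve if it is $\Gamma$-rational, and a foliation in toroidal groups otherwise.

The group $H^1(M,\cO_M)$ is spanned by $\bar\phi^1$ and $\bar\phi^2$. So every $L\in\Pic^0(M)$ is the trivial smooth bundle with the operator $\dq+\lambda$, where $\lambda=a\bar\phi^1+b\bar\phi^2$. Its invariant curvature is
\[
\omega=i\,d(\lambda-\bar\lambda)=2\operatorname{Re}(b)\,e^{12},
\]
which is either zero or has kernel $\ff$.

Suppose that $\ff$ is not $\Gamma$-rational. Then $m(L)=0$ for every non-trivial $L\in\Pic^0(M)$: for $\omega\neq0$ by Remark \ref{rem: multiplicity}, and for $\omega=0$ because there is no non-zero parallel section. Thus
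\[
H^q(M,\Omega^p_M\otimes L)=0\qquad\text{for all $p$ and $q$},
\]
whether the leaves are toroidal theta groups or toroidal wild groups.

Suppose now that $\ff$ is $\Gamma$-rational. Since $e^{12}$ is exact, a power $L$ of the pull-back of an ample bundle on the elliptic curve lies in $\Pic^0(M)$. It has $s=0$, $k=2$ and $m(L)>0$. By Corollary \ref{cor: index} the group $H^q(M,\Omega^p_M\otimes L)$ is non-zero for all $0\le p\le3$ and $0\le q\le2$.
\end{exam}

\begin{thebibliography}{CFGU}

\bibitem[ACK]{ACK} D.~Angella, S.~Calamai, H.~Kasuya, \emph{Cohomologies of generalized complex manifolds and nilmanifolds}, J. Geom. Anal. 27 (2017).

\bibitem[Ben]{Ben} Y.~Benoist, \emph{Modules simples sur une alg\`ebre de Lie nilpotente contenant un vecteur propre pour une sous-alg\`ebre}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).

\bibitem[BL]{BL} C.~Birkenhake, H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

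\bibitem[CaG]{CaG} G.~R.~Cavalcanti, M.~Gualtieri, \emph{Generalized complex structures on nilmanifolds}, J. Symplectic Geom. 2 (2004).

\bibitem[CF]{CF} S.~Console, A.~Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001).

\bibitem[CFGU]{CFGU} L.~A.~Cordero, M.~Fern\'andez, A.~Gray, L.~Ugarte, \emph{Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[CG]{CG} L.~Corwin, F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[FRR]{FRR} A.~Fino, S.~Rollenske, J.~Ruppenthal, \emph{Dolbeault cohomology of complex nilmanifolds foliated in toroidal groups}, Q. J. Math. 70 (2019), 1265--1279.

\bibitem[HST]{HST} K.~Hasegawa, L.~Sillari, A.~Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

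\bibitem[How]{How} R.~Howe, \emph{On Frobenius reciprocity for unipotent algebraic groups over $\mathbb Q$}, Amer. J. Math. 93 (1971).

\bibitem[Moo]{Moo} C.~C.~Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. 82 (1965).

\bibitem[MV]{MV} H.~Moscovici, A.~Verona, \emph{Harmonically induced representations of nilpotent Lie groups}, Invent. Math. 48 (1978).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nom]{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).

\bibitem[OV]{OV} L.~Ornea, M.~Verbitsky, \emph{Twisted Dolbeault cohomology of nilpotent Lie algebras}, arXiv:1905.02806.

\bibitem[Pen]{Pen} R.~Penney, \emph{Lie cohomology of representations of nilpotent Lie groups and holomorphically induced representations}, Trans. Amer. Math. Soc. 261 (1980).

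\bibitem[Ric]{Ric} L.~F.~Richardson, \emph{Decomposition of the $L^2$-space of a general compact nilmanifold}, Amer. J. Math. 93 (1971).

\bibitem[Rol]{Rol} S.~Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. Lond. Math. Soc. 79 (2009).

\bibitem[RTW]{RTW} S.~Rollenske, A.~Tomassini, X.~Wang, \emph{Vertical-horizontal decomposition of Laplacians and cohomologies of manifolds with trivial tangent bundles}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem[Ros]{Ros} J.~Rosenberg, \emph{Realization of square-integrable representations of unimodular Lie groups on $L^2$-cohomology spaces}, Trans. Amer. Math. Soc. 261 (1980), 1--32.

\bibitem[Sak]{Sak} Y.~Sakane, \emph{On compact complex parallelisable solvmanifolds}, Osaka J. Math. 13 (1976).

\end{thebibliography}

\end{document}
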